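# Gaudin magnets with impurities for any simple Lie algebra and the complete solution of their Knizhnik–Zamolodchikov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaudin magnets with impurities for an arbitrary simple Lie algebra. The boundaries are described by a finite reduction group, acting by inner or outer automorphisms that preserve a triangular decomposition. Spins and impurities carry arbitrary finite-dimensional irreducible representations. We construct an off-shell Bethe state and use it to solve the generalized Knizhnik–Zamolodchikov equation by Euler integrals. We prove that these integrals give all solutions, for every nonzero value of the parameter $\kappa$. The result covers open trigonometric chains and all cyclotomic equations.

## 1 Introduction

Exactly solvable models with boundaries are among the few settings in which quantum impurities can be treated without approximation. Gaudin magnets [1] are of special interest, because their Hamiltonians are the coefficients of the Knizhnik–Zamolodchikov (KZ) equation [2].

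Without boundaries the theory is well developed. Schechtman and Varchenko [3] found integral solutions for every simple Lie algebra, and their integrand is an off-shell Bethe state [4, 5]. Whether the integrals give *all* solutions is a separate question, which is delicate at rational $\kappa$. It was settled by Looijenga [6, 7] and by Belkale, Brosnan and Mukhopadhyay [8], with extensions in [9].

Integral solutions with a boundary were obtained for $su(2)$ by Hikami [10], and later by Reshetikhin, Stokman and Vlaar [11]. Lima-Santos and Utiel [12] coupled the spin-$\frac12$ XXZ magnet to two impurities and solved its KZ equation by integrals over closed contours. They did not discuss completeness, and they left the $su(n)$ case open.

In higher rank, a boundary or a twist involves an automorphism of the Lie algebra. A single automorphism leads to the twisted, or cyclotomic, KZ equations [13, 14] and to the Hamiltonians of Skrypnyk [15]. Vicedo and Young [16] constructed the corresponding Bethe states and asked whether they yield solutions of the KZ equations. Varchenko and Young [17] developed the related hyperplane arrangements for diagram automorphisms. These two works are the closest to ours. We know of no completeness theorem for general automorphisms, and of no integral formula for a general pair of boundary involutions.

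Here we treat these cases together, for any finite reduction group [18] that preserves a triangular decomposition. In the first part we construct a Bethe state and prove its off-shell equation. The state contains additional Bethe roots and a fermionic factor, which together account for the unbroken symmetry. In the second part we prove that, **for every $\kappa\neq0$, every solution of the KZ equation is an integral of this state.**

Several ideas are borrowed. The recursion defining the state is modelled on the free-field construction [5], and forms of less than top degree already occur in [3]. The control of poles by representation theory, combined with positivity, comes from [7, 8, 19]. We use it in the form of Kostant's inequality [20] and a residue argument, which also proves the off-shell equation. The choice of cycles is Looijenga's [6].

The plan is the following. Section 2 introduces the Bethe state. Section 3 gives the Hamiltonians and the off-shell equation. Section 4 solves the KZ equation and proves completeness. Special cases and limitations are discussed in Section 5.

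## 2 The reduction group and the Bethe state

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple complex Lie algebra with Weyl vector $\rho$. We identify $\mathfrak h$ with $\mathfrak h^*$ by a positive multiple $(\,,)$ of the Killing form. We write $I_s$ for an orthonormal basis of $\mathfrak g$, with summation over $s$ understood.

Let $\Gamma$ be a finite group of Möbius transformations, with a homomorphism $\Gamma\to\operatorname{Aut}\mathfrak g$ which need not be injective. We assume that $\Gamma$ preserves $\mathfrak n_\pm$ and $\mathfrak h$. For cyclic $\Gamma$ this can always be arranged [21].

The stabilizer $\Gamma_x$ of a point $x\in\mathbb P^1$ is cyclic, of order $T_x$. The fixed subalgebras $\mathfrak g_x=\mathfrak g^{\Gamma_x}$ and $\mathfrak g^\Gamma$ are reductive. They inherit the triangular decomposition, since they contain the regular element $\rho$. Their Weyl vectors are denoted by $\rho_x$ and $\rho_\Gamma$. The positive root vectors of $\mathfrak g^\Gamma$ are $e_1,\dots,e_d$, and each has a definite height in $\mathfrak g$.

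The impurities occupy a fixed, finite, nonempty, $\Gamma$-stable set $\mathcal K$, which contains every point with $T_x>1$. The bulk spins sit at $z_1,\dots,z_N\notin\mathcal K$, in distinct orbits. Put $\mathcal S=\mathcal K\cup\Gamma z_1\cup\dots\cup\Gamma z_N$.

The equivariant maps $\mathcal S\to\mathfrak g$ form the Lie algebra $\bigoplus\mathfrak g_p$, with one summand for each orbit. It is spanned by the maps

$$y_p:\ q\longmapsto\sum_{\gamma:\ \gamma p=q}\gamma y,\qquad y\in\mathfrak g,\quad p\in\mathcal S. \tag{2.1}$$

Let $V=\bigotimes V_p$ be any finite-dimensional irreducible module over this algebra. Its highest vector $|0\rangle$ is our reference state, and its highest weights satisfy $\Lambda_{\gamma p}=\gamma\Lambda_p$. Trivial impurities are allowed, and so are arbitrary complex central characters. We work on

$$\mathcal H=V^{\mathfrak g^\Gamma},$$

assumed nonzero. We write $\operatorname{pr}:V\to\mathcal H$ for the projection along $\mathfrak g^\Gamma V$.

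Choose simple roots $\alpha_1,\dots,\alpha_M$, with repetitions, such that

$$\sum_{a=1}^M\alpha_a=\sum_{p\in\mathcal S/\Gamma}\Lambda_p+2\rho_\Gamma\qquad\text{on }\mathfrak h^\Gamma. \tag{2.2}$$

This is possible because $V$ contains vectors of $\mathfrak h^\Gamma$-weight zero. To each $\alpha_a$ we attach a lowering generator $f_a$, a Bethe root $t_a\in\mathbb P^1$, and a Grassmann variable $\tau_a$ which anticommutes with one-forms. Put $\mathcal T=\bigcup_a\Gamma t_a$ and

$$X_{\gamma t_a}=\tau_a\,\gamma f_a .$$

Let $\mathcal U$ be the set of $(z,t)$ for which all points of $\mathcal S\cup\mathcal T$ are distinct.

For a base point $b$ and $p\ne q$, define

$$\vartheta_{pq}=\ell_{pq}+k_p+k_q,\qquad \ell_{pq}=d\log(p-q),\qquad k_p=-\frac1{|\Gamma|}\sum_\gamma d\log(p-\gamma b). \tag{2.3}$$

We set $k_p=0$ for $p\in\mathcal K$, and $\vartheta_{pp}=\ell_{pp}=0$. The kernel $\vartheta$ is determined by its residues. It is therefore independent of the affine coordinate, and $\vartheta_{\gamma p,\gamma q}=\vartheta_{pq}$. We take $b\in\mathcal K$ unless stated otherwise.

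With $B(x)=x/(1-e^{-x})$, consider the $\mathfrak n_-$-valued equations

$$\varphi_q=\sum_{p\in\mathcal T}Y_p\,\vartheta_{pq},\qquad Y_p=B(\operatorname{ad}\varphi_p)\,X_p . \tag{2.4}$$

They determine $Y$ and $\varphi$ by a finite recursion on the height. By uniqueness the solution is equivariant, so $\varphi=(\varphi_q)_{q\in\mathcal S}$ acts on $V$. The value assigned to $\vartheta_{pp}$ is immaterial, because $\tau_a^2=0$.

The **Bethe state** is

$$\Omega=\text{coefficient of }\tau_1\cdots\tau_M\text{ in }\ \delta\cdot\operatorname{pr}\,e^{\varphi}|0\rangle,\qquad \delta=\prod_{i=1}^d(e_i,\Xi),\qquad \Xi=\sum_{p\in\mathcal T}Y_p . \tag{2.5}$$

It is a closed $\mathcal H$-valued form of degree $M-d$ on $\mathcal U$. We need two of its properties. Both remain true if the $f_a$ are replaced by arbitrary elements of $\mathfrak n_-$, and $|0\rangle$ by an arbitrary vector.

*Covariance.* For $P\subset\mathcal T$ and an even $\mathfrak n_-$-valued indeterminate $\psi$, consider the system

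$$\varphi_q=\psi+\sum_{p\in P}Y_p\,\ell_{pq},\qquad Y_p=B(\operatorname{ad}\varphi_p)X_p . \tag{2.6}$$

Let $h_q$ and $\Xi_P$ be the values of $e^{\varphi_q}$ and $\sum_PY_p$ at $\psi=0$. Then

$$e^{\varphi_q}=e^\psi h_q,\qquad \sum_{p\in P}Y_p=B(\operatorname{ad}\psi)\,\Xi_P . \tag{2.7}$$

To prove this, add a variable point $u$. Arnold's relation reads $\ell_{pu}\ell_{qu}=\ell_{pq}(\ell_{qu}-\ell_{pu})$. It reduces a product of two or more forms $\ell_{pu}$ to a linear combination of them whose coefficients sum to zero. Since $\log(e^\psi e^y)=\psi+B(\operatorname{ad}\psi)y+O(y^2)$, we obtain

$$\varphi'_u:=\log(e^\psi h_u)=\psi+\sum_PY'_p\,\ell_{pu},\qquad \sum_PY'_p=B(\operatorname{ad}\psi)\Xi_P .$$

Now replace $\ell_{pu}$ by a new odd variable $\chi$, and $\ell_{qu}$ by $\ell_{qp}$ for $q\neq p$. This respects Arnold's relation. For odd $Y$ we have

$$e^{\varphi+Y\chi}=e^\varphi\big(1+B(\operatorname{ad}\varphi)^{-1}Y\chi\big),$$

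so $h_u$ becomes $h_p(1+X_p\chi)$. Comparing coefficients of $\chi$ in $e^{\varphi'_u}=e^\psi h_u$ gives $Y'_p=B(\operatorname{ad}\varphi'_p)X_p$. Thus $\varphi'$ solves (2.6), and (2.7) follows by uniqueness.

The same substitution shows that $h_q=1+\sum_ph_pX_p\ell_{pq}$. Iterating this relation gives the chain sums of [3, 16].

*Independence of the base point.* The state $\Omega$ is the same for all $b\in\mathbb P^1$.

By (2.3), the system (2.4) is (2.6) with $P=\mathcal T$ and $\psi=\sum Y_pk_p$, apart from an extra term $\Xi k_q$ in $\varphi_q$. Note that $\Xi$ takes values in $\mathfrak n_-^\Gamma$. Let $J_n$ be the ideal generated by the odd elements $(e_i,\Xi)$ with $e_i$ of height at most $n$.

Modulo $J_n$, the extra term vanishes in heights $\le n$. The two recursions then agree for $\varphi$ in heights $\le n$, and for $Y$ in heights $\le n+1$. By (2.7), $\Xi\equiv B(\operatorname{ad}\psi)\Xi_{\mathcal T}$ in heights $\le n+1$. Since $\Xi\equiv0$ in heights $\le n$, it follows that $\Xi\equiv\Xi_{\mathcal T}$ in height $n+1$.

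The product of the generators of $J_n$ annihilates $J_n$. Replacing the factors of $\delta$ from the largest height downwards, we find

$$\delta=\prod_i(e_i,\Xi_{\mathcal T}),\qquad \delta\,e^{\varphi_q}=\delta\,e^\psi h_q .$$

So $\delta$ does not depend on $b$. Modulo the annihilator of $\delta$, a change of $b$ multiplies all the $e^{\varphi_q}$ on the left by one unipotent element $g$. Both solutions are equivariant, so $g$ is $\Gamma$-invariant modulo this annihilator. It is therefore removed by $\operatorname{pr}$.

## 3 The Gaudin magnet

Each spin interacts with all sites and with their images. The Hamiltonians on $\mathcal H$ are defined by

$$A=\sum_{j=1}^NH_j\,dz_j=\frac1{2|\Gamma|}\sum_{p,q\in\mathcal S}\vartheta_{pq}\,(I_s)_p(I_s)_q . \tag{3.1}$$

The open trigonometric chain is the dihedral case. Write points of $\mathbb P^1$ as $e^u$, and take $b=\infty$. Let the reflections $u\mapsto-u$ and $u\mapsto2\pi i/m-u$ act by involutions $\theta_L$ and $\theta_R$, where $\sigma=\theta_R\theta_L$ satisfies $\sigma^m=1$. In the coordinate $u$ we have $\vartheta_{pq}=d\log\sinh\frac{p-q}2$, and (3.1) becomes

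$$H_j=\sum_{k\ne j}r_{jk}(z_j-z_k)+\sum_{k=1}^N\tilde r_{jk}(z_j+z_k)+\sum_{c\in\mathcal K/\Gamma}\big[r_{jc}(z_j-c)+\tilde r_{jc}(z_j+c)\big], \tag{3.2}$$

$$r(u)=\frac12\sum_{l=0}^{m-1}\coth\Big(\frac u2+\frac{\pi il}m\Big)\,I_s\otimes\sigma^lI_s,\qquad \tilde r=(1\otimes\theta_L)\,r .$$

In the term $k=j$ the two tensor factors are multiplied.

If $\theta_L$ is trivial on $\mathfrak g^\sigma$, then $\mathfrak g^\Gamma=\mathfrak g^\sigma$ and the term $c=\infty$ vanishes. The module $V_\infty$ then only selects a multiplicity space. By varying it we recover the whole tensor product of the other sites.

Returning to general $\Gamma$, we introduce the charges

$$\mu_p=T_p(\Lambda_p+\rho_p)-\rho\quad(p\in\mathcal S),\qquad \mu_{\gamma t_a}=-\gamma\alpha_a . \tag{3.3}$$

In particular $\mu_p=\Lambda_p$ when $T_p=1$. The master function $\Phi$ is the product of powers defined by

$$\eta=d\log\Phi=\frac1{2|\Gamma|}\sum_{p,q\in\mathcal S\cup\mathcal T}(\mu_p,\mu_q)\,\vartheta_{pq}. \tag{3.4}$$

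Our first result is the **off-shell Bethe ansatz equation**

$$A\wedge\Omega=\eta\wedge\Omega . \tag{3.5}$$

To put it in a familiar form, write $\eta=\sum E_j\,dz_j+\sum F_a\,dt_a$, and expand $\Omega=\omega+\sum dz_j\wedge\omega_j+\cdots$ in the $dz_j$. Then (3.5) contains

$$H_j\,\omega=E_j\,\omega-\sum_aF_a\,dt_a\wedge\omega_j . \tag{3.6}$$

When the Bethe equations $F_a=0$ hold, each nonzero component of $\omega$ is thus an eigenstate with energies $E_j$.

The rest of this section proves (3.5). We compute the residues of $\eta-A$ at all collisions, show that $\Omega$ meets only their nonpositive eigenvalues, and conclude by positivity.

*Neutrality.* For $H\in\mathfrak h^\Gamma$ we have

$$2T_p(\rho_p,H)=\sum_{\gamma\in\Gamma_p}\operatorname{tr}_{\mathfrak n_+}(\gamma\operatorname{ad}H),$$

and the same formula holds for the whole group $\Gamma$. Every $\gamma\ne1$ has two fixed points. Hence $\sum_{p\in\mathcal K}(T_p\rho_p-\rho)=2|\Gamma|\rho_\Gamma-2\rho$. Together with (2.2), this gives

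$$\sum_{p\in\mathcal S\cup\mathcal T}\mu_p=-2\rho . \tag{3.7}$$

It follows that $\eta-A$ is independent of $b$. A change of $b$ adds $\Delta k_p+\Delta k_q$ to $\vartheta_{pq}$, with $\Delta k_p=0$ on $\mathcal K$. The sum $\sum_q(I_s)_q$ lies in $\mathfrak g^\Gamma$ and annihilates $\mathcal H$. Its commutator with $(I_s)_p$ vanishes after summation over $s$. Therefore

$$\Delta A=-\frac1{|\Gamma|}\sum_{p\in\mathcal S}\Delta k_p\,(I_s)_p^2,\qquad \Delta\eta=-\frac1{|\Gamma|}\sum_{p\in\mathcal S\cup\mathcal T}\Delta k_p\,(\mu_p,\mu_p+2\rho).$$

These are equal, because $(\mu_p,\mu_p+2\rho)$ is the Casimir eigenvalue at a bulk site and is zero at a Bethe root. In local computations we may thus take $b$ generic.

*Collisions.* In local coordinates, the complement of $\mathcal U$ in $(\mathbb P^1)^{N+M}$ is a hyperplane arrangement. Blowing up its irreducible strata gives a smooth projective variety $\overline{\mathcal U}$, whose boundary is a divisor with simple normal crossings [22].

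Each boundary component $E$ corresponds to the $\Gamma$-orbit of a cluster $\mathcal C\subset\mathcal S\cup\mathcal T$ of points tending to one point $x$. Either $x$ is generic, or $x\in\mathcal K$ and $x\in\mathcal C$. Differences of points of $\mathcal C$ vanish to first order on $E$. Two components meet only if their clusters are nested, up to $\Gamma$, or have disjoint orbits.

Put $T=T_x$. Let $V_{\mathcal C}$ be the product of the factors of $V$ whose orbits meet $\mathcal C$. The algebra $\mathfrak g_x$ acts on it diagonally, by $y\mapsto T^{-1}\sum_{p\in\mathcal C\cap\mathcal S}y_p$. Let $Q_{\mathcal C}$ be the Casimir operator of this action. Define $\nu$ by

$$T(\nu+\rho_x)=\rho+\sum_{p\in\mathcal C}\mu_p .$$

Thus $\nu$ is the $\mathfrak g_x$-weight of the highest vector of $V_{\mathcal C}$, lowered by the Bethe roots taking part in the collision.

The cluster has $|\Gamma|/T$ translates. With the notation $[\mu]=(\mu,\mu+2\rho)$ and with $b$ generic, we find

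$$\operatorname{Res}_EA=\frac1{2T}\Big(T^2Q_{\mathcal C}-\sum_{p\in\mathcal C\cap\mathcal S}(I_s)_p^2\Big),\qquad \operatorname{Res}_E\eta=\frac1{2T}\Big(\Big[\sum_{p\in\mathcal C}\mu_p\Big]-\sum_{p\in\mathcal C}[\mu_p]\Big).$$

On $\mathcal T$ we have $[\mu_p]=0$. On $\mathcal S$ we have $[\mu_p]=(I_s)_p^2+T_p^2(\rho_p,\rho_p)-(\rho,\rho)$. Hence

$$R_E:=\operatorname{Res}_E(\eta-A)=\frac T2\big((\nu,\nu+2\rho_x)-Q_{\mathcal C}\big). \tag{3.8}$$

Casimir operators of nested or disjoint clusters commute. So $R_E$ and $R_{E'}$ commute whenever $E$ meets $E'$.

After rescaling the Chevalley generators, the finite group $\Gamma$ preserves the compact real form. Each $V_p$ is then a unitary module twisted by a character. The isotypic components of each $V_{\mathcal C}$ are mutually orthogonal, so all the $R_E$ are normal for one Hermitian product on $\mathcal H$. Let $\mathcal H_E^-$ be the sum of the eigenspaces of $R_E$ whose eigenvalues are real and $\le0$.

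*The state at a collision.* By the value on $E$ of a logarithmic form we mean its restriction as a section of the bundle of logarithmic forms. This operation is multiplicative, and it retains both the residue and the regular part. We claim that

$$\text{the value of }\Omega\text{ on }E\text{ lies in }\mathcal H_E^- . \tag{3.9}$$

It suffices to work at generic points of $E$, with generic $b$, in a coordinate where $\Gamma_x$ acts linearly. For $p\in\mathcal C$ and $q\notin\mathcal C$, the value of $\vartheta_{pq}$ on $E$ is independent of $p$. For $p\neq q$ in $\mathcal C$, the value of $\vartheta_{pq}-\ell_{pq}$ is independent of both points.

Inside $\mathcal C$, the equations (2.4) therefore take the form (2.6), with $P=\mathcal C\cap\mathcal T$ and a $\Gamma_x$-invariant $\psi$. By (2.7),

$$e^{\varphi_q}=e^\psi h_q\quad(q\in\mathcal C),\qquad \sum_{p\in P}Y_p=B(\operatorname{ad}\psi)\,\Xi_P . \tag{3.10}$$

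The equations for $\psi$ and for the points outside $\Gamma\mathcal C$ involve the cluster only through this last sum and its translates. Solve them by recursion on the height. Then $\psi$, $\delta$ and the outside fields $\varphi_q$ are polynomials in the odd coordinates $(e_\beta,\Xi_P)$, where $\beta$ runs over the positive roots of $\mathfrak g_x$. The coefficients of these polynomials contain none of the $\tau_a$ belonging to the cluster.

Project $V_{\mathcal C}$ onto the isotypic component of an irreducible $\mathfrak g_x$-module $L(\lambda)$. This projection commutes with $e^\psi$ and with $\operatorname{pr}$. If the corresponding part of $\Omega$ is nonzero on $E$, then some product

$$(e_{\beta_1},\Xi_P)\cdots(e_{\beta_k},\Xi_P)\ \Big(\bigotimes h_q\Big)|0\rangle_{\mathcal C},\qquad \beta_i\text{ distinct},$$

has a nonzero $L(\lambda)$-component in its coefficient of all the $\tau_a$ of the cluster. That coefficient has weight $\nu+\sum\beta_i$.

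Now $\rho_x-\sum\beta_i$ is a weight of $L(\rho_x)$. So $\nu+\rho_x$ is a weight of $L(\lambda)\otimes L(\rho_x)$, and it lies in the convex hull of the Weyl orbit of $\lambda+\rho_x$. This gives Kostant's inequality

$$(\nu+\rho_x,\nu+\rho_x)-(\lambda+\rho_x,\lambda+\rho_x)\le0 .$$

The difference is real because the central parts of $\nu$ and $\lambda$ agree. By (3.8) it is $2/T$ times the eigenvalue of $R_E$, which proves (3.9).

*Positivity.* The next statement will be used twice. Let $U$ be the complement of a simple normal crossing divisor in a smooth projective variety. Let $\mathcal L(U)$ be the algebra generated by the forms $d\log f$, with $f$ regular and invertible on $U$. A stratum is a connected component of an intersection of boundary components. For $\Theta\in\mathcal L^n(U)$, the iterated residue $\Theta_S$ along a stratum $S$ of codimension $n$ is a constant.

> **(P)** Let $W$ be a finite-dimensional Hermitian space. Let $\mathbb A\in\mathcal L^1(U)\otimes\operatorname{End}W$ have normal residues $R_E$, which commute whenever the components meet. Let $\Theta=\mathbb A\wedge\Upsilon$ with $\Upsilon\in\mathcal L^{n-1}(U)\otimes W$. Suppose that $\Theta_S\in W_E^-$ for all strata $S$ of codimension $n$ and all $E\supset S$. Then $\Theta=0$.

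To prove it, let $S_E$ be the stratum of codimension $n-1$ that contains $S$ and is not contained in $E$. Fix an order of the boundary components, and let $\operatorname{sg}(E,S)$ be the resulting sign. Fix also a projective embedding. Then

$$\Theta_S=\sum_{E\supset S}\operatorname{sg}(E,S)\,R_E\Upsilon_{S_E},\qquad \sum_{(E,S):\ S_E=S'}\operatorname{sg}(E,S)\deg S\ \Theta_S=0 . \tag{3.11}$$

The second identity holds for each stratum $S'$ of codimension $n-1$. It is the residue theorem for the one-form $\operatorname{Res}_{S'}\Theta$ on a general curve section of $S'$.

For small $\varepsilon>0$ put $G_S=\prod_{E\supset S}(\varepsilon-R_E)^{-1}$. Then $G_SR_E=\varepsilon G_S-G_{S_E}$. Substitute the first identity of (3.11) in the first argument of $\langle G_S\Theta_S,\Theta_S\rangle$. The terms containing $G_{S_E}$ cancel by the second identity, and we are left with

$$\sum_S\deg S\,\langle G_S\Theta_S,\Theta_S\rangle=\varepsilon\sum_{S}\sum_{E\supset S}\operatorname{sg}(E,S)\deg S\,\langle G_S\Upsilon_{S_E},\Theta_S\rangle . \tag{3.12}$$

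Suppose that some $\Theta_S$ is nonzero. Decompose each $\Theta_S$ into orthogonal joint eigenvectors of the $R_E$ with $E\supset S$. Let $m_0$ be the largest number of zero eigenvalues on any component that occurs. All components contribute positively to the left side of (3.12), which is therefore bounded below by a positive multiple of $\varepsilon^{-m_0}$. The right side is $O(\varepsilon^{1-m_0})$. This is a contradiction, so all $\Theta_S$ vanish.

We finish with Deligne's mixed Hodge theory [23]. The vanishing of these residues places the class of $\Theta$ in weight $\le2n-1$. Classes of $\mathcal L^n(U)$ lie in $F^n\cap\overline{F^n}$, which meets that weight subspace trivially. Since logarithmic forms inject into cohomology, $\Theta=0$. This proves (P).

Now take $\mathbb A=\eta-A$ and $\Upsilon=\Omega$ on $\overline{\mathcal U}$. The vector $\Omega_{S_E}$ is one of the coefficients of $\Omega$ at any point of $S$. By (3.9), it lies in $\mathcal H^-_{E'}$ for every $E'\supset S$. The commuting operators $R_E$ preserve these subspaces, so (3.11) shows that $\Theta_S$ lies in them too. Statement (P) then gives (3.5).

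## 4 The Knizhnik–Zamolodchikov equation

For $\kappa\in\mathbb C\setminus\{0\}$, the KZ equation of the magnet is

$$\kappa\,\frac{\partial\Psi}{\partial z_j}=H_j\Psi,\qquad j=1,\dots,N,\qquad \Psi(z)\in\mathcal H . \tag{4.1}$$

Let $U_z\subset\overline U_z$ be the fibres of $\mathcal U\subset\overline{\mathcal U}$ over $z$. The components $E$ that meet $\overline U_z$ are those whose cluster contains at most one point of $\mathcal S$. For them $\operatorname{Res}_EA=0$, so $R_E$ is the number $a_E=\operatorname{Res}_E\eta$.

Let $U_z^+$ be obtained from $\overline U_z$ by removing all components with $a_E/\kappa\notin\{1,2,\dots\}$, and put $D_z^+=U_z^+\setminus U_z$. Every branch of $\Phi^{1/\kappa}$ extends holomorphically across $D_z^+$ and vanishes there.

A *cycle* will mean a compact $(M-d)$-chain in $U_z^+$, equipped with branches of $\Phi^{1/\kappa}$, whose boundary lies in $D_z^+$. For generic $\kappa$ the set $D_z^+$ is empty, and these are the usual closed contours. All boundary strata are smooth and proper over the space of bulk positions, so cycles can be transported continuously with $z$.

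Our main result is the following.

> *For every $\kappa\neq0$ and every cycle $C$, the function*
> $$\Psi_C(z)=\int_{C}\Phi(t|z)^{1/\kappa}\,\omega(t|z) \tag{4.2}$$
> *solves (4.1). Conversely, every local solution of (4.1) equals $\Psi_C$ for some cycle $C$.*

The first assertion follows from the off-shell equation. The form $\Phi^{1/\kappa}\Omega$ is holomorphic on the family of the $U_z^+$, and its pull-back to the family of the $D_z^+$ is zero. The integral therefore converges, and Stokes' formula has no boundary term. By (3.5),

$$\kappa\,d\big(\Phi^{1/\kappa}\Omega\big)=\eta\wedge\Phi^{1/\kappa}\Omega=A\wedge\Phi^{1/\kappa}\Omega .$$

Integration along $C$ gives $\kappa\,d\Psi_C=A\Psi_C$.

For the converse it suffices to show that, at a fixed $z$, the vectors $\Psi_C(z)$ span $\mathcal H$. Suppose that $\xi\in\mathcal H^*$ annihilates all of them. We show first that $\xi(\omega)=0$, and then that $\xi=0$.

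*Vanishing of the form.* Forgetting the Bethe roots one at a time presents $U_z$ as an iterated fibration of punctured spheres. The forms $\vartheta_{pq}$ generate the cohomology of each fibre. By the Leray–Hirsch theorem, $\mathcal L(U_z)$ spans $H^*(U_z)$.

As in [24], the degeneration of the logarithmic Hodge spectral sequence [23] now has two consequences. The sheaves of logarithmic forms on $\overline U_z$ have no higher cohomology, and their global sections form $\mathcal L(U_z)$.

We use Looijenga's comparison theorem ([6], Proposition 4.2; a detailed proof is in [8], Section 2). It states that the logarithmic de Rham complex with differential $d+\eta/\kappa$ computes the cohomology of the pair $(U_z^+,D_z^+)$, with coefficients in the local system of $\Phi^{-1/\kappa}$. Its proof is local and applies to any normal crossing boundary and any residues.

The cohomology of the complex $(\mathcal L(U_z),\eta\wedge)$ is therefore dual, through the integrals (4.2), to the homology of our cycles. By (3.5), $\xi(\omega)$ is a cocycle of this complex. All its periods vanish, so

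$$\xi(\omega)=\eta\wedge\Upsilon,\qquad \Upsilon\in\mathcal L^{M-d-1}(U_z), \tag{4.3}$$

where $\Upsilon=0$ if $M=d$. By (3.9), $\xi(\omega)$ has no residue along $E$ unless $a_E$ is real and $\le0$. Applying (P) with $W=\mathbb C$, we obtain $\xi(\omega)=0$.

*Vanishing of the functional.* Let $\omega(y_1,\dots,y_M;w)$ be the form obtained from (2.5) on $U_z$ when $f_a$ is replaced by $y_a\in\mathfrak n_-$ and $|0\rangle$ by $w\in V$. Formula (3.10) gives two residue rules, up to sign.

1. For the cluster $\{p,q\}=\{\gamma t_a,t_{a'}\}$ we have $\Xi_P=X_p+X_q+\tau_a\ell_{pq}\tau_{a'}[\gamma y_a,y_{a'}]$. The residue at $\gamma t_a=t_{a'}$ thus removes $t_a$ and replaces $y_{a'}$ by $[\gamma y_a,y_{a'}]$.
2. When $t_a$ tends to $p\in\mathcal S$, the element $h_p$ acts as $1+\tau_a(y_a)_p\,d\log(t_a-p)$. The residue at $t_a=p$ thus removes $t_a$ and replaces $w$ by $(y_a)_p\,w$.

In both cases the singular term already contains all the Grassmann variables of the cluster, so nothing else contributes. If only $d$ Bethe roots remain, then $\delta$ uses all the Grassmann variables, and

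$$\omega(y_1,\dots,y_d;w)=\pm|\Gamma|^d\det\big[(e_i,y_k)\big]\operatorname{pr}w . \tag{4.4}$$

Choose Lie monomials $y_i$ in the lowering generators with $(e_i,y_i)\ne0$. The $e_i$ have distinct $\mathfrak h^\Gamma$-weights, so the matrix in (4.4) is diagonal and invertible.

Let $w$ be a vector of $\mathfrak h^\Gamma$-weight zero, obtained from $|0\rangle$ by applying operators $y_p$ in which each $y$ is a Lie monomial in the lowering generators. Such vectors span the zero weight space.

Simple roots in one $\Gamma$-orbit have the same restriction to $\mathfrak h^\Gamma$, and different orbits give linearly independent restrictions. By (2.2), the generators occurring in $y_1,\dots,y_d$ and $w$ are therefore exactly $f_1,\dots,f_M$, up to scalars and the action of $\Gamma$.

By the two rules, (4.4) is a nonzero multiple of an iterated residue of $\omega$. Hence $\xi(\operatorname{pr}w)=0$ for all these $w$, and so $\xi=0$. This completes the proof.

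Since the solutions span $\mathcal H$ at every point, the system (4.1) is compatible. In particular $[H_j,H_k]=0$, a fact which was not used above.

A small example shows why the cycles must be allowed to have boundary. Take $\Gamma=1$, $\mathcal K=\{\infty\}$ with the trivial module, and two spins $\frac12$ of $sl(2)$, with $(\alpha,\alpha)=2$. Then $M=2$, $d=1$, and

$$\Phi=(z_1-z_2)^{-3/2}\,\frac{(1-x)^2}{x},\qquad \omega\propto\frac{dx}x,\qquad x=\frac{(t_1-z_1)(t_2-z_2)}{(t_1-z_2)(t_2-z_1)} .$$

At $\kappa=-1/n$, with $n$ a positive integer, the form $x^{n-1}(1-x)^{-2n}dx$ has no residues, so all closed contours give zero. The path from $t_1=z_1$ to $t_1=z_2$ gives the solution, with the nonzero beta integral $(n-1)!^2/(2n-1)!$ as its coefficient, up to sign.

## 5 Discussion

Formula (4.2) gives the general solution of the KZ equation of the magnet (3.1). No genericity condition is imposed on $\kappa$, on the representations or on the impurity couplings. When $\kappa$ and the numbers $(\mu_p,\mu_q)$ are rational, the integrand is algebraic, so the equation is of geometric origin.

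For $\theta_L=1$ and $m=2$, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the decomposition under $\theta_R$, with Casimir tensors $C_{\mathfrak k}$ and $C_{\mathfrak p}$. Then (3.2) holds with

$$r(u)=\tilde r(u)=\coth u\;C_{\mathfrak k}+\frac{C_{\mathfrak p}}{\sinh u}, \tag{5.1}$$

and the result applies to the whole Hilbert space.

The model of [12] is the case $\mathfrak g=sl(2)$, $\theta_R=\operatorname{Ad}\sigma^z$, with spin $\frac12$ at the $z_j$ and at $c_L,c_R$. The Hamiltonians agree with theirs up to additive scalars. Here $d=0$. Up to a sign and a function of $z$, the integrand is given by

$$\Phi=\prod_a\cosh^2t_a\ \prod_{a<a'}\big[\sinh(t_a-t_{a'})\sinh(t_a+t_{a'})\big]^2\ \prod_{a,q}\big[\sinh(t_a-q)\sinh(t_a+q)\big]^{-1},$$

$$\omega=\prod_a\sum_q\Big(\frac1{\sinh(t_a-q)}+\frac1{\sinh(t_a+q)}\Big)\sigma_q^-\ |0\rangle\ dt_1\cdots dt_M ,$$

where $q$ runs over $z_1,\dots,z_N,c_L,c_R$. This is the integrand of [12], which is therefore complete once the cycles of Section 4 are admitted. For $\mathfrak g=sl(n)$, formula (5.1) provides an $su(n)$ extension for every inner or outer involution.

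The rational models correspond to cyclic groups. Let $z\mapsto\zeta z$, with $\zeta=e^{2\pi i/T}$, act by any automorphism $\sigma$ with $\sigma^T=1$. Take $\mathcal K=\{0,\infty\}$ and $b=\infty$. Then

$$H_j=\sum_{k\neq j}\sum_{l=0}^{T-1}\frac{I_s^{(j)}(\sigma^lI_s)^{(k)}}{z_j-\zeta^{-l}z_k}+\frac1{z_j}\Big(\sum_{l=0}^{T-1}I_s^{(j)}(\sigma^lI_s)^{(0)}+\frac12\sum_{l=1}^{T-1}I_s^{(j)}(\sigma^lI_s)^{(j)}\Big). \tag{5.2}$$

The module at infinity again decouples, and $T=2$ is the rational boundary equation. The self-interaction term of [16] differs from ours by a combination of the elements $[I_s,\sigma^lI_s]$. These are central in $\mathfrak g^\sigma$ and can be absorbed in the character of $V_0$. In this case $e^\varphi|0\rangle$ generates the weight function of [16]. Thus (4.2), with the factor $\delta$, answers the question raised there for finite-dimensional modules.

Some problems remain. The theorem uses all cycles and does not single out a basis of them. It concerns solutions of the KZ equation, and does not assert that the Bethe equations produce every eigenstate. Finally, the invariant triangular decomposition is essential to our construction. Generic non-diagonal boundaries [25] and the elliptic XYZ magnet are therefore not covered.

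## References

1. M. Gaudin, J. Physique 37 (1976) 1087.
2. V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B 247 (1984) 83.
3. V. Schechtman and A. Varchenko, Invent. Math. 106 (1991) 139; *Derived KZ equations*, arXiv:2012.02585.
4. H. M. Babujian and R. Flume, Mod. Phys. Lett. A 9 (1994) 2029.
5. B. Feigin, E. Frenkel and N. Reshetikhin, Commun. Math. Phys. 166 (1994) 27.
6. E. Looijenga, *Arrangements, KZ systems and Lie algebra homology*, London Math. Soc. Lecture Note Ser. 263 (1999) 109.
7. E. Looijenga, *The KZ system via polydifferentials*, Adv. Stud. Pure Math. 62 (2012) 189.
8. P. Belkale, P. Brosnan and S. Mukhopadhyay, *Hyperplane arrangements and tensor product invariants*, arXiv:1611.01861.
9. P. Belkale and N. Fakhruddin, arXiv:2302.00798; P. Belkale, N. Fakhruddin and S. Mukhopadhyay, arXiv:2309.16993.
10. K. Hikami, J. Phys. A 28 (1995) 4997.
11. N. Reshetikhin, J. Stokman and B. Vlaar, arXiv:1305.1113, appendix.
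12. A. Lima-Santos and W. Utiel, *Gaudin magnet with impurity and its generalized Knizhnik–Zamolodchikov equation*, arXiv:nlin/0504060.
13. J. de Boer, M. B. Halpern and N. A. Obers, arXiv:hep-th/0105305.
14. B. Enriquez, Selecta Math. 13 (2007) 391; A. Brochier, arXiv:1011.4285.
15. T. Skrypnyk, J. Math. Phys. 47 (2006) 033511.
16. B. Vicedo and C. Young, Commun. Math. Phys. 343 (2016) 971, arXiv:1409.6937.
17. A. Varchenko and C. Young, arXiv:1603.07125.
18. S. Lombardo and A. V. Mikhailov, *Reductions of integrable equations: dihedral group*, arXiv:nlin/0404013.
19. T. R. Ramadas, Ann. of Math. 169 (2009) 1; P. Belkale, J. Math. Pures Appl. 98 (2012) 367.
20. B. Kostant, Ann. of Math. 74 (1961) 329.
21. V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press (1990), Chapter 8.
22. C. De Concini and C. Procesi, Selecta Math. 1 (1995) 459.
23. P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971) 5.
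24. H. Esnault, V. Schechtman and E. Viehweg, Invent. Math. 109 (1992) 557.
25. W.-L. Yang, Y.-Z. Zhang and M. D. Gould, arXiv:hep-th/0411048.
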